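\documentclass[12pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\loc}{\textup{loc}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Necessary and sufficient Frobenius conditions\\ for singular Lipschitz distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize, in terms of Lie brackets, the orbits of a finite family of
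locally Lipschitz vector fields of variable rank which are integral manifolds.
We deduce that the bounded structure coefficients in the theorem of Montanari
and Morbidelli can be replaced by subexponentially integrable ones, and we
determine exactly which Orlicz classes are admissible. Coefficients in $L^1$
still give integral manifolds through almost every point.
\end{abstract}

\section{Introduction and main results}

Let $\P=\{Y_1,\dots,Y_q\}$ be locally Lipschitz vector fields in $\R^n$, viewed
as the columns of an $n\times q$ matrix $Y(x)$. They span the spaces
$P_x:=Y(x)\R^q$, whose dimension $p_x$, the \emph{rank}, may depend on $x$. An
\emph{integral manifold} is an immersed $C^1$ submanifold $M$ with $T_yM=P_y$
at each of its points. The natural candidates are the \emph{orbits}
\[
 \O^x:=\{y: d(x,y)<\infty\}.
\]
Here $d(x,y)$ is the infimum of the times needed to go from $x$ to $y$ along a
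\emph{subunit path}, that is, a solution of $\dot\gamma=Y(\gamma)u(t)$ with $u$
measurable and $|u|\le1$. Balls for $d$ are written $B_d(x,r)$.

For smooth fields of constant rank, the Frobenius theorem says that the orbits
are integral manifolds exactly when $[Y_i,Y_j]_x\in P_x$ everywhere. For
variable rank this is false, and Hermann \cite{Hermann} used instead the finite
type condition
\begin{equation}\label{ft}
 [Y_i,Y_j]=\sum_{k}c_{ij}^kY_k
\end{equation}
with locally bounded coefficients. Exact criteria in the smooth case are due to
Sussmann \cite{Sussmann} and Stefan \cite{Stefan}. A related one combines
involutivity with constancy of the rank along flow lines
\cite[Section~3]{KMS}. See \cite{Lavau} for the history.

Lipschitz distributions of constant rank were treated by Simi\'c \cite{Simic}
and Rampazzo \cite{Rampazzo}. In variable rank, Montanari and Morbidelli
\cite{MM} proved that all orbits are $C^{1,1}$ integral manifolds if \eqref{ft}
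holds almost everywhere with $c_{ij}^k\in L^\infty_\loc$. Yao
\cite[Theorem~2]{Yao} obtained $C^1$ integral manifolds for log-Lipschitz
fields satisfying \eqref{ft} with coefficients that are derivatives of
log-Lipschitz functions. Both conditions are only sufficient.

The obstacle to an exact criterion is that an orbit may be a null set on which
$Y$ is nowhere differentiable. We get around it by differentiating only along
the distribution. Let $D$ be the set of points $x$ such that the restriction of
$Y$ to the affine space $x+P_x$ is differentiable at $x$. For $x\in D$, writing
$\p_v$ for directional derivatives, put
\begin{gather*}
 [Y_i,Y_j]_x:=\p_{Y_i(x)}Y_j(x)-\p_{Y_j(x)}Y_i(x),\\
 c(x):=\max_{i,j}\,\inf\bigl\{|b|: b\in\R^q,\ Y(x)b=[Y_i,Y_j]_x\bigr\}\in[0,\infty].
\end{gather*}
Thus $c(x)<\infty$ means that all brackets at $x$ lie in $P_x$. The set $D$ has
full measure, $c$ is measurable, and the hypothesis of \cite{MM} reads
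$c\in L^\infty_\loc$. We say that an orbit satisfies the \emph{rank condition}
if $p_x$ is constant along each integral curve of each $Y_j$ contained in it.

\begin{theorem}\label{main}
Let $\O=\O^{x_0}$ be an orbit of a finite family of locally Lipschitz vector
fields, and let $p=p_{x_0}$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] With the topology of $d$, $\O$ is a connected $C^{1,1}$ integral
manifold.
\item[\rm(ii)] Every point of $\O$ lies on some integral manifold.
\item[\rm(iii)] For every $x\in\O$ there is $r>0$ such that $c$ is bounded on
$D\cap B_d(x,r)$.
\item[\rm(iv)] The rank condition holds and, if $p\ge2$, then $c(x)<\infty$ for
$\Haus^{p+1}$-almost every $x\in D\cap\O$.
\item[\rm(v)] The rank condition holds and, for every $x\in\O$ and all linear
combinations $X,W$ of the $Y_j$ with constant coefficients,
\begin{equation}\label{comm}
 \dist\bigl(e^{-tW}e^{-sX}e^{tW}e^{sX}x-x,\;P_x\bigr)=o(s^2+t^2)
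 \quad\text{as }(s,t)\to0 .
\end{equation}
\end{itemize}
Moreover, {\rm(i)}, {\rm(ii)} and {\rm(v)} remain equivalent, with
$C^{1,\omega}$ in place of $C^{1,1}$, if the fields only have locally a modulus
of continuity $C\omega$, where $\omega$ is concave, increasing and
\begin{equation}\label{osg}
 \int_0^1\frac{dr}{\omega(r)}=\infty,\qquad
 \omega(r)=O(r^\alpha)\text{ as $r\to0$, for some }\alpha\in(\tfrac12,1).
\end{equation}
\end{theorem}

So the finite type condition becomes necessary and sufficient once it is
imposed on control balls, at the points of $D$. Call $\P$ \emph{integrable} if
(i) holds for all orbits. Our second result says how far the bound
$c\in L^\infty_\loc$ can be relaxed when $c$ is known only almost everywhere.

\begin{theorem}\label{sharp}
Let $\P$ be a finite family of locally Lipschitz vector fields in $\R^n$,
$n\ge2$.
\begin{itemize}
\item[\rm(a)] Let $\Psi:[0,\infty)\to[0,\infty)$ be convex and strictly
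increasing, with $\Psi(0)=0$ and
\begin{equation}\label{orl}
 \int_1^\infty\frac{\log(1+\Psi(t))}{t^2}\,dt=\infty .
\end{equation}
If $\Psi(c)\in L^1_\loc$, then $\P$ is integrable. This fails for every such
$\Psi$ for which the integral converges.
\item[\rm(b)] If $n\ge4$, all orbits satisfy the rank condition and
$c\in L^{n-3}_\loc$, then $\P$ is integrable. This fails for every smaller
exponent.
\item[\rm(c)] If $c\in L^1_\loc$, then almost every point lies on a $C^{1,1}$
integral manifold. This fails for every smaller exponent.
\end{itemize}
\end{theorem}

Since $1/a=\int_a^\infty t^{-2}dt$, Fubini's theorem shows that \eqref{orl} is
equivalent to
\begin{equation}\label{orl2}
 \int_0^\infty\frac{du}{\Psi^{-1}(e^u)}=\infty .
\end{equation}

\begin{remark}
\leavevmode
\begin{itemize}
\item[(a)] Theorem \ref{sharp}(a) contains the theorem of \cite{MM}, and it
allows $\Psi(t)=e^{t/\log t}$ for large $t$. Conditions like \eqref{orl} are
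familiar from mappings of finite distortion \cite{KKMOZ} and from flows of
Sobolev fields \cite{ANS}.

\item[(b)] With $\ell=\log(e+1/|x_2|)$, the fields $\p_1$ and
$\exp(-\ell^2+\frac12x_1\ell\log\ell)\,\p_2$ have $c=\frac12\ell\log\ell$, so
Theorem \ref{sharp}(a) applies to them. The theorem of \cite{Yao} does not,
because its coefficients have smooth averages $O(\log(1/r))$ at scale $r$. The
last part of Theorem \ref{main} covers all log-Lipschitz fields.

\item[(c)] Condition (ii) depends only on the spaces $P_x$, so tangent fields
may be added to $\P$ freely. Hence, if $\P$ is integrable, the bracket of any
two Lipschitz fields tangent to the distribution lies in $P_x$ almost
everywhere. For integrable families this proves the statement left open in
\cite[Remark~1.2(f)]{MM}.

\item[(d)] By (iv), for $n\le3$ the rank condition and involutivity almost
everywhere already imply integrability.

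\item[(e)] We do not study the structure of orbits that are not integral
manifolds.
\end{itemize}
\end{remark}

The next two examples prove the negative statements in Theorem \ref{sharp}.

\begin{example}\label{ex1}
Suppose that the integral in \eqref{orl2} converges, and put
$\nu(r):=\min\{\Psi^{-1}(r^{-1/2}),r^{-1/2}\}$. Then $\nu$ decreases, $r\nu(r)$
increases because $\Psi^{-1}$ is concave, and $\int_0^1dr/(r\nu(r))<\infty$.
Hence $h'=h\nu(h)$ has a $C^1$ solution on $\R$ which is zero on $(-\infty,0]$
and positive on $(0,\infty)$. For $Y_1=\p_1$ and $Y_2=(h(x_1)+|x_2|)\p_2$ we have
\[
 c=\frac{h\nu(h)}{h+|x_2|}\le\nu(|x_2|),\qquad
 \Psi(c)\le|x_2|^{-1/2}\in L^1_\loc .
\]
The rank jumps along the $x_1$-axis, so the family is not integrable.

Next let $F\subset\R$ be the complement of the union of open intervals of
lengths $4^{-m}$, $m\ge1$, centred at the rationals. Take $Y_1=\p_1$ and
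$Y_2=\dist(x_1,F)\p_2$. Almost everywhere, $c=0$ if $x_1\in F$ and
$c=1/\dist(x_1,F)$ otherwise. Thus $c\in L^s_\loc$ for all $s<1$. But $F$ has
positive measure and contains no interval, so no point with $x_1\in F$ lies on
an integral manifold.
\end{example}

\begin{example}\label{ex2}
Let $n\ge4$, $\rho=|(x_4,\dots,x_n)|$ and
\[
 Y_1=\p_1,\qquad Y_2=\p_2+x_1\p_3,\qquad Y_3=\rho\,\p_3 .
\]
All orbits satisfy the rank condition, and $c=1/\rho\in L^s_\loc$ for $s<n-3$.
On $\{\rho=0\}$ the distribution is a contact structure, so the family is not
integrable. Since $Y_3$ is nowhere differentiable on $\{\rho=0\}$, the set $D$
in Theorem \ref{main} cannot be replaced by the set of differentiability points
of $Y$.

Now replace the coefficient $x_1$ in $Y_2$ by the Lipschitz function
\[
 \psi:=\inf_{m\in\Z}\bigl(\dist(x_1,2^m\Z)+4|\rho-2^m|\bigr).
\]
For $\rho>0$ only the terms with $\rho/4<2^m<2\rho$ matter, so $|\p_1\psi|=1$
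almost everywhere. For $\rho=0$ we have $\psi=0$. The new family is integrable,
yet it has the same rank everywhere and the same $c$ almost everywhere as the
old one. These two data therefore cannot characterize integrability.
\end{example}

One might hope that every integrable family can be brought within the scope of
\cite{MM} by a change of generators. This is false, even locally. For the
analogous smooth question see \cite{nonHermann}.

\begin{example}\label{ex3}
Use coordinates $(u,v,z)\in(\R/\Z)\times(-1,1)^2$ on a solid torus in $\R^3$.
Take $\eta\in C_c^\infty(1,2)$ with $\eta(3/2)=1$, a large $m_0$, and for $z>0$
set
\begin{gather*}
 \tau:=-\log z+\sum_{m\ge m_0}\eta(2^mz)\,2^{-m^2}\sin(2^{m^2}v),\\
 Y_1=\p_u+\tau_z^{-1}\p_z,\qquad Y_2=e^{-1/z}(\p_v+\tau_v\p_u).
\end{gather*}
For $z\le0$ let $Y_1=\p_u$ and $Y_2=0$. These fields are Lipschitz, because
$z\tau_z\in[-2,-\frac12]$, $|\nabla\tau_z|\le Cz^{-2}$ and $e^{-1/z}\tau_{vv}$
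is bounded. Circles in $\{z\le0\}$ and level sets of $u-\tau$ in $\{z>0\}$ are
integral manifolds.

Suppose that Lipschitz fields $Y_1',\dots,Y_l'$ with $c\in L^\infty$ span the
same distribution near the circle $v=z=0$. The field
$X=\sum_j(Y_j'u)Y_j'/\sum_j(Y_j'u)^2$ satisfies $Xu=1$ and, for $z>0$,
$X\tau=1$ and $|Xv|\le Cz$. Its trajectory from $(0,0,z_0)$, with $z_0>0$
small, thus stays near the circle and reaches a point $y$ of the level
$z=\frac32 2^{-m}$ in time $O(m)$. By Lemma \ref{sing} below, applied to almost
every trajectory, and by continuity, the second singular value of the matrix
$Y'(y)$ is at least $e^{-Cm}$. So $\p_v+\tau_v(y)\p_u=Y'(y)b$ with
$|b|\le e^{Cm}$.

Let $y'$ differ from $y$ only in $v$, by at most $2\pi2^{-m^2}$. The covector
$du-d\tau(y')$ has norm $O(2^m)$ and annihilates $Y'(y')b$. Applying it to
$Y'(y)b$ gives $|\tau_v(y)-\tau_v(y')|\le e^{Cm}2^{-m^2}$. This is absurd for
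large $m$, since $\tau_v=\cos(2^{m^2}v)$ on that level.

Finally, multiply $Y_1,Y_2$ by a Lipschitz function which is positive in the
torus and zero outside, and add up small multiples of disjoint copies shrinking
to the origin. The result is an integrable family whose distribution has, in no
neighbourhood of the origin, finitely many Lipschitz generators with
$c\in L^\infty$.
\end{example}

The proofs are organized as follows. In Subsection \ref{sec:diff} we show that
every control ball contains many points of $D$. For this we maximize the rank
of compositions of flows, an idea from the smooth orbit theorem
\cite{Sussmann}. Subsection \ref{sec:rank} deals with the rank, through a
differential inequality of the kind used in \cite{Hermann,MM}. Integral
manifolds are built in Subsection \ref{sec:int}. Under (v) we use Goursat's
subdivision of a rectangle, which is also applied to flows in \cite{BT}.
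Commutators of Lipschitz flows were studied in \cite{RS}. The last two
subsections complete the proofs of the two theorems.

\section{Proof of the main results}

\paragraph{Notation.}
The letters $C,\kappa$ denote positive constants which may change from line to
line. The singular values of $Y(x)$ are $\sigma_1(x)\ge\sigma_2(x)\ge\cdots$,
continued by zeros. They are as regular as $Y$, and $p_x$ is the number of
nonzero ones. In particular $p_x$ is lower semicontinuous.

A point of rank zero is an orbit for which all statements are trivial. Near a
point $x_0$ of rank $p\ge1$ we relabel fields and coordinates so that the upper
left $p\times p$ block of $Y$ is invertible on the closure of a ball $U$
centred at $x_0$. Write $x=(\xi,z)\in\R^p\times\R^{n-p}$. The inverse
$(\beta_i^k)$ of the block gives the classical frame
\[
 V_i:=\sum_{k\le p}\beta_i^kY_k=\p_{\xi_i}+\varphi_i\cdot\p_z,\qquad i=1,\dots,p,
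\]
which has the same regularity as $Y$. In $U$ we have $p_x\ge p$, and the
$V_i(x)$ span $P_x$ when $p_x=p$. For $y$ near $x_0$, $\delta$ small and
$m\le p$, let
\[
 \Phi_y^m(s):=e^{s_mV_m}\cdots e^{s_1V_1}y\quad(s\in(-\delta,\delta)^m),
 \qquad\Phi_y:=\Phi_y^p .
\]
The image of $\Phi_y$ is a graph over a cube in the variables $\xi$. It is an
integral manifold provided the rank equals $p$ on it and
\begin{equation}\label{flat}
 \p_i\Phi_y=V_i(\Phi_y),\qquad i=1,\dots,p .
\end{equation}
For Lipschitz fields $\Phi_y$ is Lipschitz, so it is enough to check
\eqref{flat} almost everywhere, and then $\Phi_y\in C^{1,1}$.

\subsection{Points of differentiability on an orbit}\label{sec:diff}

Let $X_1,\dots,X_l$ be Lipschitz fields near $x_0$. For a word
$I=(i_1,\dots,i_m)$ and $t\in\R^m$, put
$E_I^t:=e^{t_mX_{i_m}}\cdots e^{t_1X_{i_1}}$ and $\|t\|:=\sum|t_i|$.

\begin{lemma}\label{key}
There are $r>0$ and an integer $k$ with the following property. For each
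$\e\in(0,r)$ there are a word $I$ and a set $T\subset\{\|t\|<\e\}$ of positive
measure such that, for every word $J$ and every $\Haus^k$-null set
$N\subset\R^n$, the map $H(s,t):=E_J^sE_I^tx_0$ satisfies, at almost every
$(s,t)\in\{\|s\|<r\}\times T$:
\begin{itemize}
\item[\rm(1)] $dH$ has rank $k$ and its image contains $X_1(H),\dots,X_l(H)$;
\item[\rm(2)] $Y$ is differentiable at $H$ along the image of $dH$;
\item[\rm(3)] $H\notin N$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $\rho$, let $k(\rho)$ be the largest rank that the differential of a
map $t\mapsto E_I^tx_0$ attains on a subset of $\{\|t\|<\rho\}$ of positive
measure, as $I$ ranges over all words. This is a nondecreasing integer function
of $\rho$, so it has a constant value $k$ on some interval $(0,3r]$. We take
$r$ so small that all compositions of flows of total time at most $3r$ are
defined and bi-Lipschitz near $x_0$. Given $\e$, choose $I$ and $T$ such that
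$F(t):=E_I^tx_0$ is differentiable with rank $k$ on $T$.

Fix $j$ and put $\widetilde H(\tau,s,t):=e^{\tau X_j}H(s,t)$. By the theorems
of Rademacher and Fubini, for almost every $(s,t)$ under consideration there is
$\tau\in(-r,r)$ such that $H$ at $(s,t)$ and $\widetilde H$ at $(\tau,s,t)$ are
differentiable with rank at most $k$. As functions of $t$, both are obtained
from $F$ by composing with a bi-Lipschitz map. Hence $d_tH$,
$d_t\widetilde H$ and $dF$ have the same kernel, and all three have rank $k$.
It follows that $\p_\tau\widetilde H=d_t\widetilde H\,v$ for some vector $v$,
that is,
\[
 \widetilde H(\tau+h,s,t)=\widetilde H(\tau,s,t+hv)+o(h).
\]
Applying the Lipschitz map $e^{-\tau X_j}$ we get
$e^{hX_j}H(s,t)=H(s,t+hv)+o(h)$. So $X_j(H)=d_tH\,v$, which proves (1).

At almost every $a=(s,t)$ the map $Y\circ H$ is differentiable as well. Let $S$
be a linear right inverse of $dH(a)$ on its image. For $w$ in that image,
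$Y(H(a)+w)=Y(H(a+Sw))+o(|w|)$. This gives (2).

For (3) we may assume that $N$ is Borel. Choose any $k$ of the variables and
freeze the others. By the area formula, the $k$-dimensional Jacobian of the
resulting map vanishes almost everywhere on the preimage of $N$. By Fubini's
theorem, $dH$ has rank less than $k$ almost everywhere on $H^{-1}(N)$.
\end{proof}

\subsection{Constancy of the rank on an orbit}\label{sec:rank}

\begin{lemma}\label{sing}
Let $\dot\gamma=Y(\gamma)u$ with $\gamma$ and $u$ bounded. Then, for every $m$
and almost every $t$ such that $\gamma(t)\in D$ and $c(\gamma(t))<\infty$,
\[
 \Bigl|\frac{d}{dt}\sigma_m(\gamma)\Bigr|\le C\,(1+c(\gamma))\,\sigma_m(\gamma).
\]
Here $C$ depends only on $q$, the bound on $u$ and a local Lipschitz constant
of~$Y$.
\end{lemma}

\begin{proof}
Let $x=\gamma(t)$ and $v=Y(x)u(t)$. At $x$ we have
\[
 \p_vY_j=\sum_iu_i\bigl(\p_{Y_j(x)}Y_i+[Y_i,Y_j]_x\bigr).
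\]
Let $M$ be the linear map equal to $w\mapsto\sum_iu_i\p_wY_i(x)$ on $P_x$ and
to zero on $P_x^\perp$. Then $\p_vY=MY+YM'$ with $|M|\le C$ and
$|M'|\le Cc(x)$. Therefore
\[
 Y(\gamma(t+h))=(\mathrm{Id}+hM)\,Y(x)\,(\mathrm{Id}+hM')+o(h).
\]
The two outer factors change each singular value by a factor
$1+O(|h|(|M|+|M'|))$, and the last term changes it by $o(h)$.
\end{proof}

\begin{proposition}\label{rank1}
Condition {\rm(iii)} implies the rank condition.
\end{proposition}

\begin{proof}
Fix $x\in\O$ and $j$. Apply Lemma \ref{key} at $x$ to the fields
$Y_1,\dots,Y_q$, with $J=(j)$. By (1), (2) and Fubini's theorem, for each small
$\e$ there is $y\in B_d(x,\e)$ such that $e^{sY_j}y\in D$ for almost every
$|s|<r$. Choose $r'<r$ such that $c$ is bounded on $D\cap B_d(x,2r')$. For
$\e,|s|<r'$, Lemma \ref{sing} and Gronwall's inequality give
\[
 C^{-1}\sigma_m(y)\le\sigma_m(e^{sY_j}y)\le C\sigma_m(y),
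\]
with $C$ independent of $\e$. Letting $\e\to0$ we get the same inequalities for
$y=x$. So the rank is locally constant along the integral curves of $Y_j$ in
$\O$.
\end{proof}

The next statement uses only continuity of $Y$ and uniqueness for
$\dot\gamma=Y(\gamma)u$. By Osgood's theorem it also holds under \eqref{osg}.

\begin{proposition}\label{rank2}
If $\O$ satisfies the rank condition, then $p_x$ is constant on~$\O$.
\end{proposition}

\begin{proof}
It suffices to consider a short subunit path $\gamma:[0,t_0]\to\O$, with
control $u$. Divide $[0,t_0]$ into $m$ equal intervals. On each of them let
$\bar u$ be the mean of $u$, and use successively the constant controls
$q\bar u_1e_1,\dots,q\bar u_qe_q$ for equal times. The resulting controls are
bounded and converge weakly$^*$ to $u$ as $m\to\infty$. By Ascoli's theorem and
uniqueness, their trajectories from $\gamma(0)$ converge to $\gamma$. The rank
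is constant on each of them, so $p_{\gamma(t_0)}\le p_{\gamma(0)}$ by lower
semicontinuity. Reversing $\gamma$ gives equality.
\end{proof}

\subsection{Construction of integral manifolds}\label{sec:int}

\begin{lemma}\label{plaque}
Let $G:=\{x\in D\cap U: p_x=p,\ c(x)<\infty\}$. If $\Phi_y^m(s)\in G$ for
$m=1,\dots,p$ and almost every $s$, then \eqref{flat} holds and the image of
$\Phi_y$ is a $C^{1,1}$ integral manifold.
\end{lemma}

\begin{proof}
At $x\in G$ the $\beta_i^k$ are differentiable along $P_x$, and the Leibniz
rule gives $[V_m,V_i]_x\in P_x$. The $\xi$-components of this vector vanish, so
$[V_m,V_i]_x=0$.

We prove by induction on $m$ that $\p_i\Phi_y^m=V_i(\Phi_y^m)$ for $i\le m$.
This is clear for $i=m$, so let $i<m$. For almost every $s'$, the curve
$\gamma(t):=\Phi_y^m(s',t)$ lies in $G$ for almost every $t$. Put
$\gamma_h:=\gamma+hV_i(\gamma)$. For such $t$,
\[
 \frac{\dot\gamma_h-V_m(\gamma_h)}{h}
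 =\p_{V_m}V_i(\gamma)-\frac{V_m(\gamma+hV_i(\gamma))-V_m(\gamma)}{h}
 \longrightarrow[V_m,V_i]_\gamma=0
\]
as $h\to0$. The quotient is bounded, so it also tends to zero in $L^1$. By the
induction hypothesis, $\gamma_h(0)=\Phi_y^{m-1}(s'+he_i)+o(h)$. Gronwall's
inequality now gives $\Phi_y^m(s'+he_i,t)=\gamma_h(t)+o(h)$. Thus
$\p_i\Phi_y^m=V_i(\Phi_y^m)$ almost everywhere, and hence everywhere.

The rank equals $p$ on a dense subset of the image. By lower semicontinuity and
since $p_x\ge p$ in $U$, it equals $p$ on the whole image.
\end{proof}

\begin{proposition}\label{fromiv}
Condition {\rm(iv)} implies {\rm(ii)}.
\end{proposition}

\begin{proof}
By Proposition \ref{rank2} the rank equals $p$ on $\O$. So we may take any
point of $\O$ as $x_0$, and we only need to prove \eqref{flat} for $y=x_0$.
This is trivial for $p=1$.

Let $p\ge2$. Apply Lemma \ref{key} to $V_1,\dots,V_p$, with the words
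$J=(1,\dots,m)$, $m\le p$, and take $\delta<r/p$. Then $H(s,t)=\Phi_y^m(s)$
with $y=E_I^tx_0$. All these points belong to $\O$, so the $V_i(H)$ span $P_H$.
By (1) and (2), $k\ge p$ and $H\in D$ almost everywhere.

If $k=p$, the image of $dH$ is $P_H$. For $m=p$ the vector $\p_{s_i}H\in P_H$
has $\xi$-component $e_i$, so it equals $V_i(H)$. If $k\ge p+1$, the set
$\{x\in D\cap\O:c(x)=\infty\}$ is $\Haus^k$-null. Then $H\in G$ almost
everywhere by (3), and Lemma \ref{plaque} applies for almost every $t\in T$.

In both cases, letting $\e\to0$, we obtain \eqref{flat} for a sequence of
points $y\to x_0$ and a fixed $\delta$. Since $\Phi_y\to\Phi_{x_0}$ uniformly,
\eqref{flat} passes to the limit.
\end{proof}

We turn to condition (v) and assume only \eqref{osg}, which includes the case
$\omega(r)=r$. Put $\lambda(r):=\omega(r)/r$, a nonincreasing function, and
$\Omega(r):=\int_r^1d\rho/\omega(\rho)$. Given $x,X,W$ as in (v), consider the
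$\R^n$-valued form
\[
 \zeta:=X\bigl(x+aX(x)+bW(x)\bigr)\,da+W\bigl(x+aX(x)+bW(x)\bigr)\,db
\]
on the $(a,b)$-plane. Let $r=|s|+|t|$. The path which defines the commutator in
\eqref{comm} stays within $Cr\omega(r)$ of the parallelogram obtained by
freezing $X$ and $W$ at $x$. Hence
\begin{equation}\label{loop}
 e^{-tW}e^{-sX}e^{tW}e^{sX}x-x=\oint\zeta+O\bigl(r\omega(r\omega(r))\bigr),
\end{equation}
where the loop runs through $(0,0),(s,0),(s,t),(0,t)$. By concavity,
\begin{equation}\label{err}
 r\omega(r\omega(r))+r\omega(r)^2\le Cr^3\lambda(r^2)^2 .
\end{equation}

\begin{proposition}\label{fromv}
Under \eqref{osg}, condition {\rm(v)} implies {\rm(ii)}.
\end{proposition}

\begin{proof}
Again the rank equals $p$ on $\O$ and $x_0\in\O$ is arbitrary. To get
\eqref{flat} for $y=x_0$ it suffices to show that
\[
 h_0:=\bigl|e^{sV_i}e^{tV_j}y_0-e^{tV_j}e^{sV_i}y_0\bigr|
\]
vanishes for all $y_0\in\O$ in a Euclidean neighbourhood of $x_0$ and all small
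$s,t$. Suppose that $h_0>0$, and put $r_l:=2^{-l}(|s|+|t|)$.

\emph{Step 1: subdivision.} Let $A=e^{sV_i/2}$ and $B=e^{tV_j/2}$. One of the
four transpositions
\[
 AABB\to ABAB\to BAAB\to BABA\to BBAA
\]
changes the value at $y_0$ by at least $h_0/4$. Let $y_1$ be the point on which
the transposed pair acts, and let $h_1:=|ABy_1-BAy_1|$. Along two trajectories
of the same field $V_k$, the quantity $\Omega(|\gamma_1-\gamma_2|)$ has bounded
derivative. So $\Omega(h_1)\le\Omega(h_0/4)+C_0r_0$ for a constant $C_0$.

Iterating, we obtain nested rectangles $R_l$ in a $(\xi_i,\xi_j)$-plane, with
sides $2^{-l}|s|$ and $2^{-l}|t|$, and points $y_l$ above their corners. The
defects $h_l$ of commutativity at $y_l$ satisfy
\[
 \Omega(h_{l+1})\le\Omega(h_l/4)+C_0r_l .
\]
The $y_l$ converge to a point $y$ above $\bigcap R_l$, which is reached from
$y_l$ along integral curves of $V_i,V_j$ in total time at most $r_l$. In
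particular $y\in\O$.

\emph{Step 2: we show that $h_l\ge\kappa r_l^2$.} Define
$\e_0:=\min\{h_0,r_0^2\}$ and $\Omega(\e_{l+1}):=\Omega(\e_l/4)+C_0r_l$. Then
$0<\e_l\le\min\{h_l,r_l^2\}$, and $\lambda_l:=\lambda(\e_l)$ is nondecreasing.
We have $\Omega(\e_l/4)-\Omega(\e_l)\le(\log4)/\lambda_l$ and
$\Omega(\e_l)\to\infty$. We also have
$\log(\e_l/(4\e_{l+1}))\le C_0r_l\lambda_{l+1}$. Therefore
\begin{equation}\label{two}
 \sum_l\frac1{\lambda_l}=\infty,\qquad
 \e_l\ge\e_0\,4^{-l}\exp\Bigl(-C\sum_{m\le l}2^{-m}\lambda_m\Bigr).
\end{equation}

Fix $\mu>4$ with $\mu^{1-\alpha}<2$. We claim that $\e_l\ge\mu^{-l}$ for
infinitely many $l$. Otherwise $\sum_{m\le l}2^{-m}\lambda_m\ge\kappa l$ for
all large $l$, so each large $l$ admits an $m\le l$ with
$l\le C2^{-m/2}\lambda_m$. A given $m$ serves at most $C2^{-m/2}\lambda_m$
values of $l$, and $\lambda_l\ge\lambda_m$ for each of them. Then
$\sum1/\lambda_l$ converges, contrary to \eqref{two}.

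If $l$ is large and $\e_l\ge\mu^{-l}$, then
\[
 \Omega(\e_l/\mu)-\Omega(\e_l/4)\ge\kappa\e_l^{1-\alpha}\ge C_0r_l,
\]
so $\e_{l+1}\ge\mu^{-l-1}$. Thus $\e_l\ge\mu^{-l}$ for all large $l$, and
$\lambda_l\le C\mu^{(1-\alpha)l}$. The sum in the exponent in \eqref{two} is
therefore bounded, which gives $h_l\ge\kappa r_l^2$.

\emph{Step 3: an upper bound.} The linear map
$\theta(\xi,z):=z-\sum_k\xi_k\varphi_k(y)$ has kernel $P_y$. Take
$X:=\sum_k\beta_i^k(y)Y_k$ and $W:=\sum_k\beta_j^k(y)Y_k$, form $\zeta$ at the
point $y$, and write $r=r_l$. On $B(y,Cr)$ we have $\theta V_k=O(\omega(r))$
and
\[
 \theta(V_i-X)=\sum_k\bigl(\beta_i^k-\beta_i^k(y)\bigr)\theta Y_k=O(\omega(r)^2),
\]
and likewise for $V_j-W$. By the first estimate, the two paths which define
$h_l$ stay within $Cr\omega(r)$ of $y+aX(y)+bW(y)$, where $(a,b)$ denotes the
$(\xi_i,\xi_j)$-position relative to $y$. Their endpoints differ only in $z$,
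so $\theta$ preserves the length of the difference. By \eqref{err},
\[
 h_l=\Bigl|\oint_{\p R_l}\theta\zeta\Bigr|+O\bigl(r^3\lambda(r^2)^2\bigr).
\]
In the coordinates $(a,b)$ the rectangle $R_l$ contains the origin. It thus
splits into at most four rectangles with a corner there. Applying \eqref{loop}
and \eqref{comm} to each, we find
\[
 h_l\le o(r_l^2)+Cr_l^3\lambda_l^2 .
\]
By \eqref{two}, $\lambda_l\le l^2$ for infinitely many $l$. This contradicts
Step~2.
\end{proof}

\subsection{Orbits as manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii). By Proposition \ref{rank1}, (iii) implies (iv). By
Propositions \ref{fromiv} and \ref{fromv}, each of (iv) and (v) implies (ii).
We now assume (ii) and prove (i) and (v) under \eqref{osg}, and (iii) for
Lipschitz fields.

Let $x_0$ be any point of $\O$, with its frame $V_i$. A small piece $\Sigma$ of
an integral manifold through $x_0$ is a graph $z=g(\xi)$ over a cube. The $V_i$
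are tangent to it, so $\p_ig=\varphi_i(\xi,g)$ and $g\in C^{1,\omega}$. Lifting
segments to $\Sigma$ shows that $d(x,x')\le C|x-x'|$ on $\Sigma$.

Conversely, given $x\in\Sigma$ and a control $u$, solve
$\dot\xi=\pi Y(\xi,g(\xi))u$ with $\xi(0)=\pi x$, where $\pi(\xi,z)=\xi$. Since
all the $Y_j$ are tangent to $\Sigma$, the curve $(\xi,g(\xi))$ solves
$\dot\gamma=Y(\gamma)u$. By uniqueness, $B_d(x,r)\subset\Sigma\cap B(x,Cr)$ for
small $r$. Thus $\Sigma$ is open in $(\O,d)$, and $d$ induces its Euclidean
topology. These graphs form an atlas. Its transition maps are graph
parametrizations followed by linear projections, so they are $C^{1,\omega}$.
Subunit paths are $d$-continuous, so $\O$ is connected. This proves (i), and
with it the rank condition.

For $x\in\Sigma$ and $r=|s|+|t|$ small, the commutator in \eqref{comm} ends at
a point of $\Sigma$ within $Cr^{1+\alpha}$ of $x$. Its distance from $x+P_x$ is
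therefore $O(r^{(1+\alpha)^2})=o(r^2)$. This proves (v).

Finally let the fields be Lipschitz and let $x\in D\cap\Sigma$. For $X=Y_i$,
$W=Y_j$ and $s=t$, the right-hand side of \eqref{loop} equals
$t^2[Y_i,Y_j]_x+o(t^2)$. The commutator ends in $\Sigma$, so
$[Y_i,Y_j]_x\in T_x\Sigma=P_x$. Hence $c(x)\le C/\sigma_p(x)$, which is bounded
near $x_0$. This proves (iii).
\end{proof}

\subsection{Unbounded structure coefficients}

The following lemma turns integral bounds on $c$ into information on null sets.

\begin{lemma}\label{blow}
If $y\in D$ and $c(y)=\infty$, then
$\displaystyle\liminf_{r\to0}\,r^{1-n}\int_{B(y,r)}c>0$.
\end{lemma}

\begin{proof}
Let $y=0$. There are $X,W\in\P$ and a covector $\theta$ which vanishes on $P_0$
and has $\theta[X,W]_0=1$. Put $g:=\theta(\p_{X(0)}W-\p_{W(0)}X)$, a bounded
function defined almost everywhere near $0$. Since $|\theta Y(x)|\le C|x|$,
\begin{equation}\label{g}
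 |g(x)|\le|\theta[X,W]_x|+C|x|\le C|x|\,(1+c(x))\quad\text{a.e.}
\end{equation}
Write $x=x'+x''\in P_0\oplus P_0^\perp$ and let $Q:=\{|x'|<r,\ |x''|<\e r\}$.
On $Q$, the fields $X$ and $W$ differ by at most $C\e r+o(r)$ from their first
order Taylor polynomials in $x'$. These polynomials contribute $1$ to the mean
of $g$ over $Q$. The derivatives in $g$ are taken along $P_0$, so by the
divergence theorem in $x'$ the remainders contribute at most $C\e+o(1)$. Fix
$\e$ small. Then the mean of $g$ is at least $\frac12$ for small $r$, and by
\eqref{g} the mean of $c$ over $Q$ is at least $\kappa/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The negative statements were proved in Examples \ref{ex1} and~\ref{ex2}.

(a) We check (iv) on every orbit. By Jensen's inequality,
$r^{1-n}\int_{B(y,r)}c\le Cr\Psi^{-1}(Cr^{-n})$. The lower limit of the
right-hand side is zero, for otherwise $\Psi^{-1}(e^u)\ge\kappa e^{u/n}$ for
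large $u$, against \eqref{orl2}. By Lemma \ref{blow}, $c<\infty$ at every point
of $D$.

For the rank condition, fix $x,j,m$ and a short compact time interval, and put
$f(t,y):=\sigma_m(e^{tY_j}y)$. The flow maps are uniformly bi-Lipschitz near
$x$. So for almost every $y$ near $x$ we have $e^{tY_j}y\in D$ for almost every
$t$, and Lemma \ref{sing} gives, for every $r>0$,
\[
 \bigl|\p_t\log(f(t,y)+r)\bigr|\le C\bigl(1+c(e^{tY_j}y)\bigr).
\]
Integrate in $t$ and average over $y\in B(x,r)$. By Jensen's inequality the
mean of $c(e^{tY_j}y)$ is at most $\Psi^{-1}(Cr^{-n})$. Moreover
$|f(t,y)-f(t,x)|\le Cr$, so replacing $y$ by $x$ changes $\log(f+r)$ by a
bounded amount. For small $r$ we obtain
\begin{equation}\label{log}
 \Bigl|\log\frac{f(t,x)+r}{f(t',x)+r}\Bigr|\le C_1+C|t-t'|\,\Psi^{-1}(Cr^{-n}).
\end{equation}
Fix $K$ with $\log\frac{K+1}2\ge C_1+1$. Suppose that $f(\cdot,x)$ vanishes
somewhere but not identically. Then there is a bounded monotone sequence of
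times $t_l$, for $l$ large, with $f(t_l,x)=K^{-l}$. Taking $r=K^{-l}$ in
\eqref{log} gives
\[
 |t_{l-1}-t_l|\ge\frac{\kappa}{\Psi^{-1}(CK^{nl})}.
\]
These lower bounds have infinite sum by \eqref{orl2}, a contradiction. So the
rank is constant along the curve.

(b) By Lemma \ref{blow} and H\"older's inequality, every $y\in D$ with
$c(y)=\infty$ satisfies $\liminf_{r\to0}r^{-3}\int_{B(y,r)}c^{n-3}>0$. For
$f\in L^1_\loc(\R^n)$ and $0\le s<n$, the set of $y$ with
$\limsup_{r\to0}r^{-s}\int_{B(y,r)}|f|>0$ is $\Haus^s$-null
\cite[Section~2.4.3]{EG}. So $\{y\in D:c(y)=\infty\}$ is $\Haus^3$-null, and
(iv) holds on every orbit.

(c) Fix $x_0$ of rank $p\ge1$ and let
$Z:=\{x\in U:p_x=p\}=\{x\in U:\sigma_{p+1}(x)=0\}$. The set $G$ of Lemma
\ref{plaque} differs from $Z$ by a null set. By Fubini's theorem,
$t\mapsto c(e^{tV_i}y)$ is defined almost everywhere and locally integrable for
almost every $y$. By Lemma \ref{sing} and Gronwall's inequality, the flow of
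$V_i$ therefore keeps almost every point of $Z$ in $Z$.

Flows preserve null sets. Hence, for each fixed $m$ and $s$, we have
$\Phi_y^m(s)\in G$ for almost every $y\in Z$ near $x_0$. By Fubini's theorem
again, Lemma \ref{plaque} applies to almost every such $y$. Countably many of
these neighbourhoods cover the set of points of rank $p$, and the proof is
complete.
\end{proof}

\end{document}
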